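\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\dist}{dist}

\title{On graphs with no fat Kuratowski minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Papasoglu [Combinatorica, 2025] conjectured a coarse version of Kuratowski's theorem: a graph with no $K$-fat $K_5$ minor and no $K$-fat $K_{3,3}$ minor is quasi-isometric to a planar graph, with constants depending only on $K$. We prove this for every class of graphs of subexponential growth, with constants depending also on the growth bound. For arbitrary $n$-vertex graphs we prove it up to a polylogarithmic factor, with constants $O(K\log^4 n)$. We also show that every doubling graph is quasi-isometric to one of its own $K$-fat minors. Hence the fat minor conjecture holds, for every excluded minor, in doubling graphs, and in particular in graphs covered by neighbourhoods of few geodesics.
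\end{abstract}

\section{Introduction}

Coarse graph theory asks which structure theorems survive when disjoint objects are replaced by distant ones. Its guiding problem is the \emph{fat minor conjecture} of Georgakopoulos and Papasoglu~\cite{GP}: a graph that does not contain $J$ as a $K$-fat minor should be quasi-isometric to a $J$-minor-free graph, with constants depending only on $J$ and $K$.

The conjecture holds for $K_3$~\cite{Man,GP}, $K_{2,3}$~\cite{CDNRV}, $K_4$~\cite{AJKW} and $K_{2,t}$~\cite{ADG1}. It is false in general~\cite{DHIM}, even if the target may exclude a larger graph~\cite{AD}, and it already fails for $K_6$, $K_{4,4}$ and $K_{2,2,2}$~\cite{ADG2}. The most prominent case between these results is planarity.

\begin{conjecture}[coarse Kuratowski conjecture \cite{GP}]\label{conj}
For every $K$ there is $L$ such that every connected graph with no $K$-fat $K_5$ or $K_{3,3}$ minor is $(L,L)$-quasi-isometric to a planar graph.
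\end{conjecture}

MacManus~\cite{Mac} proved its qualitative form for Cayley graphs of finitely presented groups. Davies~\cite{Dav}, and independently Chang, Conroy, Tan and Zheng~\cite{CCTZ}, proved its conclusion for string graphs. For general graphs excluding a fat minor, some consequences of the expected structure are known, such as small separators~\cite{BLPP} and bounded Assouad--Nagata dimension~\cite{HIMW}. These results do not produce a planar graph. Our main result does.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $n\ge2$ vertices with no $K$-fat $K_5$ or $K_{3,3}$ minor. Then $G$ is $(L,L)$-quasi-isometric to a planar graph, where
\begin{enumerate}[label=(\roman*)]
\item $L=O(K\log^4 n)$, and
\item $L$ is bounded in terms of $K$ and $g$ alone if every ball of radius $j$ in $G$ has at most $g(j)$ vertices, for a function $g(j)=2^{o(j)}$.
\end{enumerate}
\end{theorem}

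So Conjecture~\ref{conj} holds in every class of subexponential growth, and in general it can fail by at most a polylogarithmic factor. We do not remove this factor, and the conjecture itself remains open. The first step of the proof also gives a statement about all excluded minors.

\begin{theorem}\label{thm:doubling}
For every $m$ there is $c$ with the following property. Let $G$ be a connected graph in which, for all $x\ge K$, every ball of radius $2x$ is covered by $m$ balls of radius $x$. Then $G$ is $(cK,cK)$-quasi-isometric to one of its $K$-fat minors. In particular, the fat minor conjecture holds for these graphs.
\end{theorem}

Our starting point is the work of Hatzel and Pilipczuk~\cite{HP}, who extended a theorem of Dumas, Foucaud, Perez and Todinca~\cite{DFPT} to graphs whose vertices lie within distance $\rho$ of $k$ geodesics. Their ball-covering lemma shows that Theorem~\ref{thm:doubling} applies to these graphs, with $m=O(k)$ and $K\ge 2\rho$. We borrow their idea of snapping a path to geodesics so that each is visited once. It turns a locally bounded family of geodesics into a fat minor. As a result, under the hypothesis of Theorem~\ref{thm:main}, every locally bounded family of walks can be drawn in the plane so that distant walks are disjoint.

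The main work is to pass from these partial drawings to all of $G$, where many long paths may leave the same small ball. We follow the recursion on cycles and bridges of Auslander and Parter~\cite{AP}. A direct coarse version would lose accuracy at each of unboundedly many levels. To prevent this, we grow a subgraph that is coarsely $2$-connected. It forces a cyclic order on the attachments of each bridge, and this order can be recomputed at every level with the same accuracy. The recursion represents $G$ by strings that meet only if their vertices are close, and Davies's theorem finishes the proof.

Growth enters only through Lemmas~\ref{lem:straight} and~\ref{lem:closure}, which use a potential like the one for Conway's soldiers~\cite{BCG}. The closest precedent for restricting the host graph in this spirit is the coarse Menger theorem for bounded pathwidth of Nguyen, Scott and Seymour~\cite{NSS}.

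\section{Preliminaries}

\paragraph{Metric aspects.}
Graphs are finite, and $G$ is connected. Distances and diameters are measured in $G$ unless another metric is named. We write $N_x(S)$ for the set of vertices within distance $x$ of $S$, and put $N[S]=N_1(S)$ and $N(S)=N[S]\setminus S$. A \emph{geodesic} is a shortest path. The subpath of $P$ between $u$ and $v$ is $uPv$.

For an integer $x\ge1$, let $R(x)$ be the least integer $R\ge x$ such that
\[
\sum_{u\colon \dist(u,v)\ge R}2^{-\dist(u,v)/x}<1\qquad\text{for every }v\in V(G).
\]
Then $R(x)=O(x\log n)$. Under the hypothesis of Theorem~\ref{thm:main}(ii), $R(x)$ is bounded in terms of $g$ and $x$.

\paragraph{Fat minors and quasi-isometries.}
A \emph{$K$-fat model} of a graph $J$ consists of a connected branch set for each vertex and, for each edge, a branch path joining the two branch sets. Any two of these objects must be at distance more than $K$, unless they are an incident set and path. If such a model exists, $J$ is a \emph{$K$-fat minor} of $G$, and so is every minor of $J$.

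A map $\varphi\colon V(G)\to V(\Pi)$ is an \emph{$(L,L)$-quasi-isometry} if
\[
L^{-1}\dist(u,v)-L\le\dist_\Pi(\varphi(u),\varphi(v))\le L\dist(u,v)+L
\]
for all $u,v$, and every vertex of $\Pi$ is within distance $L$ of the image.

\paragraph{Known results.}
All curves are polygonal. A closed curve \emph{separates} two points outside it if a generic curve between them crosses it an odd number of times. This is additive modulo $2$ in the closed curve. A \emph{string graph} is an intersection graph of connected finite unions of curves in the sphere. We use three theorems.

\begin{theorem}[\cite{Dav}]\label{thm:string}
For every string graph $S$ there is a planar graph on $V(S)$ whose distances agree with those of $S$ up to an absolute constant factor.
\end{theorem}

\begin{theorem}[\cite{AHJKW,GP}]\label{thm:menger}
For vertex sets $S,T$ of any graph and any $d\ge1$, either there are two $S$--$T$ paths at distance at least $d$, or one ball of radius $O(d)$ meets all $S$--$T$ paths.
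\end{theorem}

\begin{theorem}[van Kampen, Hanani; see \cite{Tut}]\label{thm:parity}
Suppose all edges of $K_5$ or $K_{3,3}$ except one edge $xy$ are drawn as curves in the sphere, and edges with no common end are disjoint. Then the cycle on the vertices other than $x,y$ separates $x$ from $y$.
\end{theorem}

\section{Sketches}

We first turn a locally bounded family of geodesics into a fat minor.

\begin{lemma}\label{lem:model}
For every $m$ there is $c=c(m)$ such that the following holds with $h=cK$. Let $\mathcal G$ be a family of geodesics of length at most $h$, such that each ball of radius $h$ meets at most $m$ of them. Then $G$ has a $K$-fat model of a graph $J$ whose branch sets are balls of radius at most $h$. Moreover, $V(J)$ is covered by connected subgraphs $J_\gamma$, $\gamma\in\mathcal G$, with at most $c$ vertices each. The branch sets of $J_\gamma$ cover the ends of $\gamma$, and they all meet $N_{2h}(\gamma)$.
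\end{lemma}

\begin{proof}
Colour $\mathcal G$ greedily with $m$ colours so that geodesics of one colour are more than $K$ apart, and process the colours in turn. For a geodesic $\gamma$, \emph{mark} its ends and traverse it. On reaching a vertex $u$ within distance $K$ of a track of an earlier colour, jump to the last vertex $u'$ of $\gamma$ within distance $K$ of that track. Mark $u$ and $u'$, say that $\gamma$ \emph{snaps} to the track, and continue after $u'$. The subpaths of $\gamma$ left after removing all the pieces $u\gamma u'$ are the \emph{tracks} of $\gamma$.

Tracks of different geodesics are more than $K$ apart. A geodesic snaps to each track at most once. By induction on the colour, each ball of radius $h$ therefore meets at most $m'$ tracks and marks, where $m'$ depends only on $m$. Take $c=100^{m'+2}$.

For each mark $p$, choose $\rho_p\in\{100K,100^2K,\dots,100^{m'+1}K\}$ such that $N_{100\rho_p}(p)$ meets the same tracks and marks as $N_{\rho_p}(p)$. Go through the marks by non-increasing $\rho_p$, and select $p$ unless it is within distance $\rho_q$ of a selected mark $q$. Distinct selected marks $p,q$ are more than $100\max(\rho_p,\rho_q)$ apart. The branch sets are the balls $N_{2\rho_p}(p)$ with $p$ selected. The $K$-neighbourhood of every mark lies in one of them. For each pair of branch sets that are consecutive along a track, take one subpath of a track that joins them and is otherwise disjoint from the branch sets. This defines $J$ and its model.

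Suppose a branch path $Q$ meets $N_{3\rho_p}(p)$, with $p$ selected. Then its track meets $N_{\rho_p}(p)$. The subpath of the track between these two visits lies in $N_{6\rho_p}(p)$, so it meets no other branch set. Hence $Q$ ends at the branch set of $p$, and beyond this end its track continues for at least $\rho_p>K$ steps without meeting another branch path. Thus $Q$ is more than $K$ away from non-incident branch sets and from other branch paths on the same geodesic. So the model is $K$-fat.

Let $J_\gamma$ be induced by the branch sets that meet a mark of $\gamma$, a track of $\gamma$, or a track to which $\gamma$ snaps. It has the stated properties.
\end{proof}

To apply this to arbitrary walks, we straighten them.

\begin{lemma}\label{lem:straight}
For every walk $Q$ and integer $x\ge1$ there is a path $P\subseteq N_{R(10x)}(Q)$ with the same ends, such that $|uPv|\le3\dist(u,v)$ whenever $u,v\in P$ and $\dist(u,v)\le x$.
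\end{lemma}

\begin{proof}
Start with a path in $Q$ between its ends. While some subwalk from $u$ to $v$ is longer than $3d$, where $d=\dist(u,v)\le x$, replace it by a geodesic. The length drops, so the process stops.

Fix a vertex $z$ and give each vertex $w$ the weight $2^{-\dist(w,z)/(10x)}$. A replacement removes at least $3d$ occurrences of vertices within distance $3d$ of $u$, and adds at most $d$ within distance $d$ of $u$. Since $3\cdot2^{-0.3}>2^{0.1}$, the weight of the walk never increases. If $z\notin N_{R(10x)}(Q)$, the weight starts below $1$, so the walk never contains $z$.
\end{proof}

From now until Section~\ref{sec:doubling}, $G$ has no $K$-fat $K_5$ or $K_{3,3}$ minor. Fix a large absolute constant $m_0$, and put $h=c(13m_0)K$ and $\mu=3R(100h)$. A \emph{sketch} of a family of walks assigns a point of the sphere to each endvertex, and to each walk a curve between the points of its ends, so that walks at distance more than $\mu$ receive disjoint curves.

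\begin{lemma}\label{lem:sketch}
If each ball of radius $\mu$ meets at most $m_0$ walks of a family, then the family has a sketch.
\end{lemma}

\begin{proof}
Straighten each walk with $x=10h$. Cut the resulting path into subpaths of length $h$, the last possibly shorter, and replace each by a geodesic. A ball of radius $h$ meets geodesics from at most $m_0$ walks, and at most $13$ from each. The graph $J$ of Lemma~\ref{lem:model} has no $K_5$ or $K_{3,3}$ minor, so it embeds in the sphere. Draw each walk inside the union of its graphs $J_\gamma$, between the branch sets containing its ends. If two curves meet, their walks are within distance $2R(100h)+8h\le\mu$.
\end{proof}

When a proof uses a sketch, it is a sketch of all walks mentioned in that proof. The walks are cut at all mentioned vertices, and these vertices count as trivial walks. The number of walks is bounded by an absolute constant, except in Lemma~\ref{lem:earlayout}, where we check the local bound. We choose $m_0$ large enough for all these uses, and identify walks with their curves.

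\section{Skeletons}

For a subgraph $H$, let $\delta_H(u,v)$ be the least diameter of a $u$--$v$ path in $H$, or $\infty$ if there is none. This is a metric, and $\delta_H\ge\dist$. The next lemma shows that making a subgraph locally connected does not spread it far.

\begin{lemma}\label{lem:closure}
Let $\lambda\ge4R(\tau)$. Suppose $H$ is built from the empty graph by steps of two kinds:
\begin{itemize}
\item add any subgraph, and call its vertices \emph{seeds};
\item add a geodesic of length at most $\tau$ between two present vertices whose current $\delta$-distance exceeds $\lambda$.
\end{itemize}
Then every vertex of $H$ is within $\delta_H$-distance $\lambda$ of a seed.
\end{lemma}

\begin{proof}
Let $U$ be the component of $z$ in $H\cap N_{\lambda/2}(z)$, and suppose it has no seed. Give a vertex $w$ the weight $2^{-\dist(w,z)/\tau}$, and give a set the largest weight of its members. Let $\Phi$ be the total weight of the components of the part of $U$ built so far.

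A geodesic that meets $U$ and lies in $N_{\lambda/2}(z)$ lies in $U$ and joins two different components. Each of its vertices weighs at most as much as its two ends together, so $\Phi$ does not increase. Any other geodesic meeting $U$ stays at distance at least $R(\tau)$ from $z$, and raises $\Phi$ by at most the sum of the weights of its new vertices. Hence $\Phi<1$ at the end. This is impossible, as $z\in U$.
\end{proof}

Put $s=10R(10\mu)$ and $\lambda=10R(20s)$. Choose
\[
\lambda\ll M\ll\theta_1\ll\theta_2\ll\theta_3\ll\theta_4\ll\ell,
\]
where each number is a sufficiently large absolute constant multiple of the previous one. Put $r=10R(100\ell)$ and $D=1000r$. Then $D=O(K\log^4n)$, and in case (ii) of Theorem~\ref{thm:main}, $D$ is bounded in terms of $K$ and $g$. We will obtain $L=O(D)$. A \emph{scale} is a number in $[10\lambda,\ell/1000]$.

An \emph{ear} of a subgraph $H$ is a path $P$ with ends $p_0,p_1\in H$ such that $\dist(p_0,p_1)\ge\ell$ and
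\begin{enumerate}[label=(E\arabic*)]
\item $|uPv|\le7\dist(u,v)$ for all $u,v\in P$ with $\dist(u,v)<\ell$;
\item $\dist(v,H)\ge\min(\ell,|p_0Pv|,|vPp_1|)$ for all $v\in P$.
\end{enumerate}

\begin{lemma}\label{lem:ear}
Let $U$ be a component of $G-N_r(H)$, and let $u_0,u_1\in N(U)$ be more than $10r$ apart. Let $p_i$ be a vertex of $H$ nearest to $u_i$. Then $H$ has an ear from $p_0$ to $p_1$. Its vertices outside $N_{10\mu}(H)$ lie in the component of $G-N_{10\mu}(H)$ containing $U$.
\end{lemma}

\begin{proof}
Straighten a $u_0$--$u_1$ path through $U$ with $x=10\ell$. The resulting path $Q$ has distance at least $9r/10$ from $H$. Follow a geodesic from $p_i$ towards $u_i$ until it is at distance $2\ell$ from $Q$, and then take a shortest path to $Q$. Join the two arrival points along $Q$.

This walk has five parts, and non-consecutive parts are more than $\ell$ apart. Let $u$ lie on a part of length $2\ell$ and $v$ on an adjacent part. Comparing distances to $Q$ shows that $\dist(u,v)$ is at least the distance from $u$ to the common end of the two parts. This gives (E1). The first and last parts are shortest paths to $H$, and the other three stay at distance more than $\ell$ from $H$. This gives (E2) and the last assertion.
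\end{proof}

A \emph{base cycle} is a geodesic together with an ear joining its ends. It satisfies (E1), with the shorter arc in place of $uPv$. A \emph{skeleton} is built from a base cycle by repeatedly adding an ear or a \emph{shortcut}, which is a geodesic of length at most $20s$ whose ends have current $\delta$-distance more than $\lambda$. By Lemma~\ref{lem:closure}, each vertex of a skeleton is within $\delta$-distance $\lambda$ of the base cycle or an ear.

A skeleton is \emph{closed} if no shortcut can be added. It is \emph{tame} if any two of its vertices at distance at most $10s$ have $\delta$-distance at most $2\lambda$. A base cycle is closed. By (E1) and (E2), adding an ear to a closed skeleton gives a tame one.

Below, $H\subseteq H'$ are tame skeletons, possibly equal, and $\delta=\delta_H$, $\delta'=\delta_{H'}$. Extend $\delta'$ to $N_{3s}(H')$ by replacing each vertex with a fixed nearest vertex of $H'$, and extend $\delta$ likewise. Vertices at distance at most $s$ then have $\delta'$-distance at most $2\lambda$. For $t\in H'$ and a scale $\theta$, define the \emph{zone}
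\[
Z_\theta(t)=\{v\in N_{3s}(H')\colon\delta'(v,t)\le\theta\}.
\]

\begin{lemma}\label{lem:avoid}
Any two vertices of $H$ at $\delta'$-distance more than $100\theta$ from $t$ are joined by a path in $H$ that avoids $Z_{2\theta}(t)$. This path is at distance more than $s$ from $Z_\theta(t)$.
\end{lemma}

\begin{proof}
The set $E=H\cap Z_{2\theta}(t)$ has diameter at most $4\theta$. By (E1), its vertices on any ear, or on the base cycle, lie in a subpath of length at most $56\theta$. If $E$ meets the base cycle, let $H_0$ be the cycle without this subpath. Otherwise let $H_0$ be the last stage of the construction of $H$ that avoids $E$. In both cases $H_0$ is connected.

Call a vertex of the base cycle or of an ear \emph{clear} if its distance from $E$ along that cycle or ear exceeds $56\theta$. We show, by induction on the construction, that every clear vertex $v$ is joined to $H_0$ in $H-E$. We may assume that $v$ is on an ear $P$ added after $H_0$. If $P$ is added directly to $H_0$, follow it away from $E$. Otherwise $E$ meets the stage preceding $P$. One end of $P$, say $p_0$, is at distance at least $\ell/3$ from $E$. By (E2), all of $P\cap E$ is within $4\theta$ of $p_1$ along $P$. So $vPp_0$ avoids $E$. From $p_0$, a path of diameter at most $\lambda$ leads to a vertex of the base cycle or of an earlier ear. This path avoids $E$ and its end is clear, which completes the induction.

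Finally, each vertex in the statement is joined to a clear vertex by a path in $H-E$ of diameter at most $\lambda$.
\end{proof}

A \emph{bridge} of $H$ is a component $B$ of $G-N_{10\mu}(H)$. A \emph{leg} is a path of length $10\mu+1$ from $B$ to $H$, and its end in $H$ is a \emph{foot} of $B$. For each foot $t$, fix a leg and let $m_t$ be its vertex at distance $5\mu$ from $H$. It cuts the leg into an upper and a lower half. A pairing $ab|cd$ of four feet is \emph{realised} if $H$ contains an $a$--$b$ path and a $c$--$d$ path at distance more than $10\mu$.

\begin{lemma}\label{lem:order}
Any set of feet of $B$ with pairwise $\delta$-distance at least $M$ has a cyclic order, unique up to reversal, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Crossing pairings are not realised. Non-crossing pairings are realised by paths at distance more than $s$.
\item Let $Z$ consist of the legs of $b$ and $d$, a walk in $B$ and a walk in $H$. In a sketch that includes $O(1)$ suitable further walks, $Z$ separates $m_a$ from $m_c$ exactly when $ac|bd$ is crossing.
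\end{enumerate}
\end{lemma}

\begin{proof}
Take four of the feet. Apply Theorem~\ref{thm:menger} to $\{a,b\}$ and $\{c,d\}$, with distance $4$, in the graph on $V(H)$ whose edges are the pairs at $\delta$-distance at most $2\lambda$. The ball in that theorem has $\delta$-radius $O(\lambda)$, so it is excluded by Lemma~\ref{lem:avoid} and $M\gg\lambda$. The two paths give paths in $H$ at $\delta$-distance more than $2\lambda$, and hence at distance more than $s$. Repeating this with the other splittings shows that two of the three pairings are realised in this strong sense.

Now take at most seven feet. Sketch their legs, a connected family of walks in $B$ joining the legs, and a connected family of walks in $H$ that includes paths for every realised pairing. Let $I$ and $O$ be the images of the two families. They are disjoint, so there is an annulus between them. The legs are pairwise disjoint, the upper halves avoid $O$, and the lower halves avoid $I$. On each leg, take the subcurve from its last point in $I$ to its next point in $O$. It passes through $m_t$ and contains an arc $\alpha_t$ across the annulus. These arcs have a cyclic order.

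Let $Z$ be as in (b), with its two walks included in the families. A simple closed curve $Z^*$ through $\alpha_b,I,\alpha_d,O$ separates $m_a$ from $m_c$ exactly when $ac|bd$ is crossing in this order. Modulo $2$, the sum $Z+Z^*$ splits into a cycle avoiding $O$ and a cycle avoiding $I$, both avoiding the legs of $a$ and $c$. Neither separates $m_a$ from $m_c$, which proves (b) for this order. If $ac|bd$ is realised, let $Z$ use the $b$--$d$ path. Then the $a$--$c$ path and the lower halves join $m_a$ to $m_c$ avoiding $Z$, so the pairing is not crossing. Exactly one pairing of four feet is crossing, so (a) follows.

Thus ``not realised'' is the crossing relation of a cyclic order on any seven feet. Fix three feet $o,p,q$, orient these orders by $(o,p,q)$, and cut them at $o$. Sets of five feet then define a comparison between any two feet. Sets of six show that it is transitive, and sets of seven show that it has the required crossing relation.
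\end{proof}

We call this the \emph{true order}. A \emph{net} of $B$ is a maximal set of feet with pairwise $\delta$-distance at least $M$.

We need a version of (b) that tolerates changes near the feet. A \emph{$\theta$-walk} between feet $b$ and $d$ is a concatenation of a walk in $Z_\theta(b)$, a walk in $B$ and a walk in $Z_\theta(d)$. We also allow \emph{short} $\theta$-walks, which lie in $Z_\theta(b)\cap Z_\theta(d)$ together with both legs.

\begin{lemma}\label{lem:formula}
Let $a,b,c,d$ belong to a net of $B$, with $\delta'(\{a,c\},\{b,d\})>100\theta$ and possibly $a=c$. Let $Q$ be a $\theta$-walk from $b$ to $d$, and let $T$ be a walk in $H$ from $d$ to $b$. For $t\in\{a,c\}$, let $v_t$ be a vertex that is joined
\begin{itemize}
\item to $t$, by a walk in $Z_\theta(t)$ at distance more than $\mu$ from $Q$, and
\item to $B$, by a walk at distance more than $\mu$ from $H$.
\end{itemize}
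In a sketch that includes $O(1)$ suitable further walks, $QT$ separates $v_a$ from $v_c$ exactly when $ac|bd$ is crossing.
\end{lemma}

\begin{proof}
The vertices $v_t$ and $m_t$ are joined through $B$ by a walk at distance more than $\mu$ from $H$. So whether $QT$ separates them does not depend on $T$. If $T$ is chosen by Lemma~\ref{lem:avoid} to avoid the zone of $t$, then $QT$ misses the walk from $v_t$ through $t$ to $m_t$. We may therefore replace $v_t$ by $m_t$.

Let $Q_0$ consist of the legs of $b$ and $d$ and a walk in $B$. Modulo $2$, $Q+Q_0$ is the sum of a closed walk in $B\cup Z_\theta(b)$ and one in $B\cup Z_\theta(d)$. For each of them, Lemma~\ref{lem:avoid} gives an $a$--$c$ path in $H$ avoiding its zone. With the lower halves of the legs, this path shows that the closed walk does not separate $m_a$ from $m_c$. We may therefore replace $Q$ by $Q_0$ and apply Lemma~\ref{lem:order}(b).
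\end{proof}

\begin{corollary}\label{cor:order}
Let $a,b,c,d$ belong to a net of $B$, and let $\theta$ be a scale.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\delta'(\{a,c\},\{b,d\})>100\theta$. If some $\theta$-walks from $a$ to $c$ and from $b$ to $d$ are more than $\mu$ apart, then $ac|bd$ is not crossing.
\item Suppose $a,b,c,d$ have pairwise $\delta'$-distance more than $100\theta\ge100M$. Let $a',b',c',d'$ be feet of a bridge $B'\subseteq B$ of $H'$, with $\delta'(t,t')\le\theta/2$. Then the two true orders agree.
\item If $\delta(a,c)\le\theta\le\theta_4$, then one arc of the net between $a$ and $c$ has $\delta$-diameter $O(\theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $v_a,v_c$ be the ends of the middle part of the $a$--$c$ walk. If this walk is short, let $v_a=v_c=m_a$. For (b), let $Q$ run through $H'$ to $b'$, through $B'$ using the legs of $b'$ and $d'$, and through $H'$ to $d$. Take $v_t=m_{t'}$ and compare Lemma~\ref{lem:formula} with Lemma~\ref{lem:order}(b) for $B'$. For (c), if both arcs contained a distant foot, then (a) with $H'=H$ and a short $a$--$c$ path in $H$ would be violated.
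\end{proof}

\section{Clashing sets}

This section is purely combinatorial. A finite cyclically ordered metric space is \emph{taut} if, for every $\theta\in[M,\theta_4]$, any two points within distance $\theta$ are joined by an arc of diameter at most $C_1\theta$. Here $C_1\ge1000$ is a large absolute constant, independent of the choice of $\theta_1,\dots,\theta_4$. Put $C_2=C_1^{16}$. Two subsets $X,Y$ \emph{clash at scale $\theta$} if they contain one of the following:
\begin{itemize}
\item a \emph{cross}: points $a,b,c,d$ in this cyclic order, pairwise more than $1000\theta$ apart, with $a,c\in X$ and $b,d\in Y$;
\item a \emph{triple}: points $x_1,x_2,x_3\in X$, pairwise more than $1000\theta$ apart, each within distance $\theta$ of $Y$.
\end{itemize}

\begin{lemma}\label{lem:cluster}
Let $M\le\theta\le\theta_3$. Suppose subsets $X,Y$ of a taut space clash at no scale in $[\theta,C_2\theta]$. Choose at most three points of each. They can be partitioned into cyclic intervals, called clusters, of diameter at most $C_2\theta$, so that after each cluster is identified to a point, the chosen points of $X$ lie in one closed arc between consecutive chosen points of $Y$.
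\end{lemma}

\begin{proof}
There are at most $15$ distances, so for some $\theta'=C_1^j\theta$ with $j\le15$, none lies in $(\theta',C_1\theta']$. Being within distance $\theta'$ is then an equivalence relation, and its classes are intervals by tautness. After identification, the two sets neither alternate on four distinct points nor share three points. Hence one lies in a closed gap of the other, as in the classical description of overlapping bridges of a cycle.
\end{proof}

\begin{lemma}\label{lem:wires}
Let a taut space be placed on the boundary of a disc, and let $\mathcal X$ be a family of non-empty subsets. Then $\mathcal X$ can be partitioned into \emph{groups}, and each group can be given a closed disc, a set of \emph{leaders} among its points, and a curve, called a \emph{wire}, from each leader to its disc, so that:
\begin{enumerate}[label=(\alph*)]
\item each group is connected under clashing at scales in $[\theta_3,C_2\theta_3]$;
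\item the leaders of a group are pairwise more than $\theta_3$ apart, and each point of the group is within distance $O(\theta_3)$ of one of them;
\item the new discs are disjoint and interior, wires meet them and the boundary only at their ends, and the wires of a group reach its disc in the cyclic order of their leaders;
\item two wires meet only if their leaders are within distance $O(\theta_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=C_1C_2\theta_3$. Cut the cyclic order greedily into maximal intervals of diameter at most $\eta$, and give them integer \emph{positions} on a circle. Consecutive positions differ by $1$ if the two neighbouring points are within distance $\eta$, and by $2000$ otherwise. By tautness, points within distance $C_2\theta_3$ have positions at most $2$ apart. Conversely, points with positions at most $1000$ apart are within distance $O(\theta_3)$. From now on we measure lengths by positions.

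The \emph{span} of $X\in\mathcal X$ is the closed arc complementary to a longest gap of $X$. Write $g_X$ for the length of that gap. A point is \emph{$k$-deep} in an arc if it lies in it, at least $k$ from both ends. Distinct members \emph{overlap} if each has a point $20$-deep in the span of the other.

Overlapping members clash at a scale in $[\theta_3,C_2\theta_3]$. Suppose not. Let $p\in X$ and $q\in Y$ be the deep points, and let $[y_1,y_2]$ and $[x_1,x_2]$ be the spans of $Y$ and $X$. By Lemma~\ref{lem:cluster}, applied to $p$, any other point of $X$, and $y_1,y_2$, all of $X$ is within $2$ of $[y_1,y_2]$. We bound $g_X$ from below in two cases.
\begin{itemize}
\item Suppose $q$ is $10$-deep in $[y_1,y_2]$. Apply Lemma~\ref{lem:cluster} to $y_1,q,y_2$, and to $p$ and any two other points of $X$. It shows that all of $X$ is within $2$ of $[y_1,q]$, or all of $X$ is within $2$ of $[q,y_2]$. Hence $g_X\ge g_Y+6$.
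\item Otherwise $q$ is within $10$ of an end of $[y_1,y_2]$. Then $[x_1,x_2]$ extends more than $10$ beyond that end, so it passes through the whole longest gap of $Y$. Thus $X$ has its longest gap in the $2$-neighbourhood of $[y_1,y_2]$. That gap has no $3$-deep point of $Y$, as such a point would form a cross with $x_1,q,x_2$. So $g_X\le g_Y+4$.
\end{itemize}
The second case can occur when the two longest gaps are different and nearly equally long. We handle both cases together by comparing the two sets directly. If $Y$ has any point $10$-deep in its own span, the argument of the first case, with that point in place of $q$, gives $g_X\ge g_Y+6$. Suppose instead that all of $Y$ lies within $9$ of $y_1$ or $y_2$. Then we are in the second case, and $[y_1,y_2]$ has length at most $g_Y+18$. Also $g_X\ge g_Y-4$, because $X$ lies within $2$ of $[y_1,y_2]$. But the longest gap of $X$ lies on one side of $p$, so its length is at most $g_Y+20-k$ if $p$ is $k$-deep. This is impossible for $k\ge25$.

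By symmetry, then, members that each have a point $25$-deep in the span of the other must clash: otherwise $g_X>g_Y$ and $g_Y>g_X$. In the rest of the proof we use \emph{overlap} in this stronger sense, with depth $25$. Considering the ends of the span of $Y$ gives:
\begin{quote}
$(*)$ If distinct $X,Y$ do not overlap and $X$ has a point $25$-deep in the span of $Y$, then every point $k$-deep in the span of $X$, where $k\ge25$, is $(k-25)$-deep in the span of $Y$.
\end{quote}

Write $X\prec Y$ if $X\ne Y$ and $X$ has a point $100$-deep in the span of $Y$. We claim that a subfamily that is strongly connected under $\prec$ is connected under overlap. Otherwise take $X\prec Y$ in different overlap components, and a path $Y=Z_k\prec\dots\prec Z_0=X$. For $i<k$ we find $X_i$ in the component of $X$, such that $X_i$ has a point $50$-deep in the span of $Y$, and points $100$-deep in the span of $Z_i$ are $75$-deep in the span of $X_i$. Start with $X_0=X$. The member $Z_{i+1}$ has a point $75$-deep in the span of $X_i$, and this point is $50$-deep in the span of $Y$ by $(*)$. If $Z_{i+1}$ equals or overlaps $X_i$, put $X_{i+1}=Z_{i+1}$. Otherwise put $X_{i+1}=X_i$ and use $(*)$. In the end $Y$ overlaps $X_{k-1}$, a contradiction.

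The \emph{core} of a subfamily consists of the points of the circle that are $100$-deep in the span of some member. Its \emph{kernel} consists of the points whose $100$-neighbourhood lies in the core. Start with singleton groups. Draw an arrow from one group to another if the first has a point in the kernel of the second, and merge directed cycles as long as possible. Each point of a group with non-empty core is within $100$ of its core. So cores along a directed cycle intersect, and cores stay connected. Groups also stay strongly connected under $\prec$, which gives (a). For (b), take as leaders a maximal set of points of the group with positions pairwise at least $3$ apart.

Order the groups along the arrows, and give them concentric circles of decreasing radius. The disc of a group is a thin sector along its circle, over its kernel. If the kernel is empty, use a tiny disc at a half-integer position next to one of its points. If the kernel is the whole circle, the group is last, and it receives the central disc. Each wire runs radially to the circle of its group, and then along it for at most $500$ to the nearer side of the disc. Wires of later groups miss the kernel, and hence the disc. This gives (c) and (d).
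\end{proof}

For sets of integers, the \emph{span} is the convex hull. Two such sets \emph{$k$-overlap} if each has an element $k$-deep in the span of the other.

\begin{lemma}\label{lem:chain}
Let $\mathcal S$ be a finite family of finite sets of integers that is connected under $100$-overlap, and let $X,X'$ be distinct members. There is a sequence of sets of size at most three, each contained in a designated member, such that the first belongs to $X$, the last belongs to $X'$, and consecutive sets $2$-overlap. Each integer occurs at most eight times, and each member is designated at most six times.
\end{lemma}

\begin{proof}
We grow a family $\mathcal F$. It starts with $\{\min X,p,\max X\}$, where $p\in X$ is $100$-deep in the span of another member. Let $I_i$ be the span of $\bigcup\mathcal F$ before round $i$. In that round, consider the members with an element $q$ that is $20$-deep in $I_i$, and take one, $Y$, with largest maximum. If $\max Y\ge\max I_i+10$, add $\{q,\max Y\}$. Do the same on the left. Stop when nothing is added.

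By induction, every integer $10$-deep in $I_i$ is $10$-deep in the span of a set of $\mathcal F$. Hence each new set $10$-overlaps an old one. The inner end $q$ of a set added in round $i$ is not $20$-deep in $I_{i-1}$, since otherwise the previous round would have reached its outer end. So each integer occurs at most four times, and each member is used at most three times.

Let $I$ be the final span. If a member lies within $9$ of $I$, then every member that $100$-overlaps it has an element $91$-deep in $I$, and therefore also lies within $9$ of $I$. Thus all members do. Grow $\mathcal F'$ from $X'$ in the same way. Then $p$ is $10$-deep in the span of some $E'\in\mathcal F'$.

Suppose no set of $\mathcal F$ $2$-overlaps a set of $\mathcal F'$. A set of $\mathcal F$ with an element $9$-deep in the span of $E'$ then lies within $1$ of that span. So any set that $10$-overlaps it has such an element too, and hence all sets of $\mathcal F$ do. Symmetrically, all sets of $\mathcal F'$ have an element $9$-deep in the span of some $E\in\mathcal F$. Then $E$ and $E'$ $2$-overlap, a contradiction. Take a path in $\mathcal F\cup\mathcal F'$ between the two initial sets.
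\end{proof}

\section{Fat Kuratowski minors and planarity}

In this section we prove Theorem~\ref{thm:main}. We first treat a set of vertices that is coarsely $2$-connected. Fix a base cycle $C$ and a set $A\subseteq V(G)$ with the following property.
\begin{quote}
$(\dagger)$ For every vertex $z$, each vertex of $A\setminus N_{10D}(z)$ is joined to $C$ in $G-N_{10r}(z)$.
\end{quote}

A \emph{state} $(H,W)$ consists of a tame skeleton $H$ built from $C$, and a non-empty union $W$ of components of $G-N_{2s}(H)$ that lies in one component of $G-N_s(H)$. We write $B$ for the bridge containing $W$. A \emph{picture} of the state consists of a disc with a net $F$ of $B$ on its boundary in the true order, and a connected union of curves $S_v$ in the disc for each $v\in N[W]$, such that:
\begin{enumerate}[label=(P\arabic*)]
\item $S_u\cap S_v\ne\emptyset$ for every edge $uv$ with $v\in W$;
\item for $u\in N(W)$, the set $S_u$ contains a point of $F$ within $\delta$-distance $M$ of $u$;
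\item if $u,v\in A$ and $S_u\cap S_v\ne\emptyset$, then $\dist(u,v)\le100D$.
\end{enumerate}
We will show that every state has a picture. The recursion ends with the following case.

\begin{lemma}\label{lem:shallow}
If $A\cap W\subseteq N_{11D}(H)$, then $(H,W)$ has a picture.
\end{lemma}

\begin{proof}
From each $v\in N[W]$, follow a shortest path to $H$, and then a path in $H$ of diameter at most $M$ to a point of $F$. Place $v$ at this point, and let $S_v$ be the union of the straight chords to its neighbours in $N[W]$. The chord of an edge at $v\in A$ corresponds to a $2M$-walk within distance $12D$ of $v$. By Corollary~\ref{cor:order}(a), chords of vertices of $A$ that are more than $100D$ apart are disjoint.
\end{proof}

Otherwise we enlarge $H$ to a tame skeleton $H'$. The components of $G-N_{2s}(H')$ inside $W$ are \emph{islands}. The other vertices of $N[W]$ are \emph{shore vertices}; they lie within distance $2s$ of $H'$.

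A \emph{layout} over $H'$ is drawn in a disc with a net $F$ of $B$ on its boundary in the true order. It has a set of \emph{nodes}, which are vertices of $H'$ drawn as points, including $F$. Each shore vertex $u$ has a node $\nu(u)$ with $\delta'(u,\nu(u))\le\theta_1$. The nodes \emph{of} an island $X$ are those in $\nu(N(X))$, and $X$ is \emph{large} if they have $\delta'$-diameter more than $\theta_2$. The layout also has disjoint open discs called \emph{cells}, and assigns each large island to a cell. The nodes of the islands in a cell have distinct \emph{ports} on its boundary. For measuring distances, a port stands for its node. We require the following.
\begin{enumerate}[label=(L\arabic*)]
\item Any two nodes or ports within $\delta'$-distance $\theta_4/10$ of a common shore vertex are joined by a \emph{route}, a curve avoiding the cells. Two routes meet only if their ends are within distance $\ell$ in $G$.
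\item The ports of each cell are taut with respect to $\delta'$.
\item If the nodes of two islands in one cell clash at a scale in $[\theta_3,C_2\theta_3]$, then the islands are within distance $3\mu$.
\item Suppose four shore vertices lie in one bridge of $H'$, and their nodes have ports on one cell and pairwise $\delta'$-distance more than $\theta_3$. Then the order of these ports is the true order of their nearest vertices in $H'$.
\end{enumerate}

\begin{lemma}\label{lem:assemble}
If $(H,W)$ has a layout over $H'$ and all states $(H',W')$ have pictures, then $(H,W)$ has a picture.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wires} in each cell. By (L3), the union $W'$ of a group lies in one component of $G-N_s(H')$. So $(H',W')$ is a state, and has a picture with a net $F'$. For each leader choose a vertex of $N(W')$ with that node, and take its point of $F'$ from (P2). By (L4) and Corollary~\ref{cor:order}(b), these points appear in the order of the leaders. We can therefore put the picture inside the disc of the group, mirrored if necessary and surrounded by an empty collar, so that each wire ends opposite the corresponding point.

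For $u\in N(W')$, extend $S_u$ from its point of $F'$ across the collar. Continue along the outer side of the collar to the wire of a leader near $\nu(u)$, using the arc from Corollary~\ref{cor:order}(c). Then follow the wire, and a route to $\nu(u)$. Put $\nu(u)$ in $S_u$ for every shore vertex $u$. Place all vertices of an island that is not large at one of its nodes. By $(\dagger)$, those in $A$ are within distance $11D$ of that node. Finally, add a route for each instance of (P1) or (P2) that is still missing.

Intersections inside the smaller pictures satisfy (P3) by assumption. All other intersections occur in collars, on wires or on routes. There (P3) follows from Corollary~\ref{cor:order}(c), Lemma~\ref{lem:wires}(d) and (L1).
\end{proof}

Nothing is added inside the smaller pictures, so the bound in (P3) does not grow with the depth of the recursion.

We now construct layouts. The \emph{tail} of a shore vertex $u$ is a shortest path to $H'$ followed by a path of least diameter in $H'$ to $\nu(u)$. Suppose islands $X,Y$ are more than $3\mu$ apart and $u\in N(X)$. Then the tail of $u$ is more than $\mu$ from $Y$: its first $\mu$ vertices are close to $X$, and the others are too close to $H'$.

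This gives an observation that we use twice. Suppose the nodes of $X$ and $Y$ contain a triple $x_1,x_2,x_3$ at a scale in $[\theta_3,C_2\theta_3]$, and these three nodes lie in $H^*\in\{H,H'\}$. Join a vertex of $X$ and a vertex of $Y$ to each $x_i$, using walks in the islands, tails and short paths in $H'$. By Lemma~\ref{lem:avoid}, join each two of the $x_i$ in $H^*$ avoiding the zone of the third. Theorem~\ref{thm:parity} for $K_5$ gives:
\begin{quote}
$(\ddagger)$ In a sketch of these walks, a closed walk in $H^*$ separates $X$ from $Y$.
\end{quote}

\begin{lemma}\label{lem:shortcutlayout}
If $H'$ is a closed skeleton obtained from $H$ by adding shortcuts, then $(H,W)$ has a layout over $H'$.
\end{lemma}

\begin{proof}
The nodes are the points of any net $F$. Let $v\in N[B]\cap N_{2s}(H')$. Walk from $v$ to $H'$ along a shortest path, and then to $H$ along a path in $H'$ of diameter at most $\lambda$. The first vertex outside $B$ on this walk lies on a leg. Let $\nu(v)\in F$ be within $\delta$-distance $M$ of its foot. Then $\delta'(v,\nu(v))\le2M$.

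Draw a straight \emph{chord} between any two nodes at $\delta'$-distance at most $10M$. Distances between nodes and chords in this proof refer to $\delta'$. Corollary~\ref{cor:order}(a), applied to short paths in $H'$, gives:
\begin{equation}\label{eq:cross}
\text{if $ac|bd$ is crossing and $\delta'(a,c),\delta'(b,d)\le\theta$, then $\delta'(a,b)=O(\theta)$.}
\end{equation}

\emph{Routes.} Let $a,c$ be nodes with $\delta'(a,c)\le\theta$, where $M\le\theta\le\theta_4$. On an $a$--$c$ path in $H'$ of diameter at most $\theta$, list the vertices in $N[B]$. Their nodes, together with $a$ and $c$, form a sequence. Two consecutive terms are equal, or are joined by a chord, or come from the ends of a subpath outside $B$.

In the last case the two nodes are joined by a short $O(\theta)$-walk outside $B$. This walk is more than $\mu$ from the component of $G-N_s(H)$ containing $W$. Any two shore vertices can be joined through that component. By Corollary~\ref{cor:order}(a), on one of the two boundary arcs between our nodes, all nodes of shore vertices are within distance $O(\theta)$ of $a$. The route uses these chords and arcs.

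Let $b$ be a node on such an arc that is within distance $O(\theta_4)$ of the node $b_0$ of a shore vertex. Either $b_0$ is on the arc too, or the pair $bb_0$ meets or crosses the pair of its ends. By~\eqref{eq:cross}, $\delta'(a,b)=O(\theta_4)$ in both cases. This applies whenever $b$ is an end of a chord or arc of another route. Together with~\eqref{eq:cross}, it proves (L1) for nodes.

\emph{Cells.} Let $X$ be a large island and $e$ a chord. By Corollary~\ref{cor:order}(a), the nodes of $X$ at distance more than $3000M$ from $e$ all lie on one side of $e$. Call this open part of the disc the \emph{good side}.

Any three good sides intersect. This is clear if some node of $X$ is more than $3000M$ from all three chords. Otherwise, since $X$ is large, one chord $e$ is within $3000M$ of a node $b$ of $X$, and is at distance at least $\theta_2/3$ from both other chords. By~\eqref{eq:cross}, $e$ lies on the same side of each of them as $b$, which is the good side. Points just on the good side of $e$ then lie in all three.

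By Helly's theorem, all good sides intersect. Their intersection is a convex face of the chord arrangement, and we make it the cell of $X$. Define ports by radial projection from an interior point of the cell, which preserves the cyclic order. A port is either the node itself, or lies on a chord within distance $3000M$ of the node. In the second case, routes from the port begin along that chord. This completes (L1).

For (L2), let $a,c$ have ports on a cell and $\delta'(a,c)\le\theta$. Suppose both arcs between them contain nodes $b,d$ with ports on this cell, at distance more than $C_1\theta/2$ from $a$. The route from $a$ to $c$ avoids $b$ and $d$, so one of its chords separates them. Then their islands have different good sides of this chord, a contradiction.

For (L3), let two islands be more than $3\mu$ apart. A cross is excluded by Corollary~\ref{cor:order}(a), using walks through the islands and tails. A triple is excluded by $(\ddagger)$ with $H^*=H$, since the islands are joined by a walk in $B$. Finally, (L4) is Corollary~\ref{cor:order}(b).
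\end{proof}

\begin{lemma}\label{lem:earlayout}
Let $H$ be closed, and let $P$ be an ear given by Lemma~\ref{lem:ear} for a component $U\subseteq W$. Then $(H,W)$ has a layout over $H'=H\cup P$.
\end{lemma}

\begin{proof}
The ends $p_0,p_1$ of $P$ are feet of $B$. Choose a net $F$ containing them, and draw $P$ as a straight chord. Its two sides are the cells. The nodes are $F\cup V(P)$, and they are their own ports. If the nearest vertex of $H'$ to a shore vertex $u$ lies on $P$, let it be $\nu(u)$. Otherwise it is a foot of $B$. In that case let $\nu(u)$ be a point of $F$ within $\delta$-distance $M$, replaced by $p_i$ if it is within $\delta$-distance $1000M$ of $p_i$.

A path in $H'$ of diameter less than $\ell$ contains at most one end of $P$. By (E1) and Corollary~\ref{cor:order}(c), the nodes on the boundary of each cell are therefore taut, and short subpaths of $P$ and boundary arcs serve as routes. This gives (L1) and (L2).

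\begin{claim}\label{cl:pair}
Suppose four shore vertices have nodes on the boundary of one cell, with pairwise $\delta'$-distance more than $\theta_3$. Let $a,b,c,d$ be their nearest vertices in $H'$, in the cyclic order of the nodes. Then $ab|cd$ is realised in $H'$.
\end{claim}

\begin{proof}
Call a vertex of $P$ \emph{inner} if it is more than $10\mu$ from both ends along $P$. By (E2), it is more than $10\mu$ from $H$. If the boundary arc between the two members of one pair consists of inner vertices, use that arc, and join the other pair through $H$ and the rest of $P$.

Otherwise, slide each of $a,b,c,d$ that lies on $P$ to an end of $P$. An inner vertex moves along the boundary towards its partner, and any other vertex moves to the nearer end. We obtain four feet of $B$, each within $\delta$-distance $2\theta_1$ of a point of $F$, and these points are in the same cyclic order. By tautness, the two pairs remain at distance $\Omega(\theta_3/C_1)$.

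The two pairs can be joined in $H$ by paths more than $s$ apart. If the members of one pair are within $\delta$-distance $1000\theta_1$, this is Lemma~\ref{lem:avoid}. Otherwise it follows from Corollary~\ref{cor:order}(b) and Lemma~\ref{lem:order}(a). By (E1) and (E2), the paths remain more than $10\mu$ apart when we add the subpaths of $P$ used for sliding.
\end{proof}

The claim and Lemma~\ref{lem:order}(a) give (L4). It remains to assign islands to cells.

Apply Lemma~\ref{lem:closure} with the islands as seeds and with parameters $10\mu$ and $s$, adding geodesics as long as possible. Call the resulting components \emph{archipelagos}. They lie in $B$, are more than $s$ from $H'$, and are more than $10\mu$ from each other. The nodes of an archipelago are those of its islands. Fix a base vertex in each.

Let $Z$ be the cycle formed by $P$ and a fixed path of $H$. In a sketch, two archipelagos are on \emph{opposite sides} if $Z$ separates their base vertices. No closed walk in $H$ separates them, so this holds whenever some closed walk in $H'$ does. A \emph{certificate} for two archipelagos is a family of walks, meeting each ball of radius $\mu$ in $O(1)$ members, whose presence in a sketch determines whether they are on opposite sides. We construct three kinds.

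\emph{(1) Anchored archipelagos.} Call an archipelago \emph{anchored} if it has a node in $F\setminus\{p_0,p_1\}$. By Lemma~\ref{lem:formula} with $Q=P$, two anchored archipelagos have a certificate. They are on opposite sides exactly when these nodes are on different cells. In particular, all nodes of an archipelago lie on one cell.

\emph{(2) Rivals.} Call two archipelagos \emph{rivals} if they contain islands $X,Y$ that are more than $3\mu$ apart, and whose nodes lie on one cell and clash there at a scale in $[\theta_3,C_2\theta_3]$. Rivals have a certificate of being on opposite sides. For a triple, use $(\ddagger)$ with $H^*=H'$. For a cross $a,b,c,d$, Claim~\ref{cl:pair} realises both $ab|cd$ and $bc|da$. These four paths and the walks from $X$ and $Y$ to their ends form a $K_{3,3}$ without the edge $XY$, and Theorem~\ref{thm:parity} applies. In particular, no archipelago is its own rival.

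\emph{(3) Chains.} Any two archipelagos in one component of the rivalry graph on the unanchored archipelagos have a certificate. To see this, represent a node $v\in P$ by the integer $\lfloor|p_0Pv|/\theta_2\rfloor$. Rivals then $100$-overlap. Take the sequence from Lemma~\ref{lem:chain}, and replace each integer in it by a corresponding node. Join each chosen node to the base vertex of its archipelago, using a tail and a walk in the archipelago.

By Lemma~\ref{lem:cluster} and $\theta_2\gg\theta_1$, consecutive sets clash at a scale in $[\theta_1,C_2\theta_1]$. Suppose they belong to different archipelagos. If a chosen tail of one comes within distance $\mu$ of the other archipelago, add a shortest connection. The base vertices are then joined at distance more than $\mu$ from $H'$, so they are on the same side. Otherwise, cut $Z$ at the nodes of the cross or triple. By (E1), (E2) and Theorem~\ref{thm:parity}, they are on opposite sides.

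A ball of radius $\mu$ meets at most one archipelago, and each archipelago is used $O(1)$ times. It meets tails and connections belonging to $O(1)$ consecutive integers, and each integer is used $O(1)$ times. For the same reason it meets $O(1)$ pieces of $Z$. So these walks form a certificate.

Assign each anchored archipelago to the cell containing its nodes. For each component as in (3), choose a root. If the component has an anchored rival, choose the root adjacent to one and put it in the opposite cell. Otherwise put the root in either cell. Assign the other members using their certificates with the root.

Take any two rivals. The certificates used to assign them, a certificate between the anchored archipelagos involved, and their certificate from (2) have a common sketch by Lemma~\ref{lem:sketch}. Hence the rivals are assigned to different cells. This is (L3).
\end{proof}

\begin{lemma}\label{lem:block}
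There is a string graph on $A$ that contains $G[A]$, and whose edges join vertices at distance at most $100D$.
\end{lemma}

\begin{proof}
Every state $(H,W)$ has a picture, by induction on $|E(G)\setminus E(H)|$. If $H$ is not closed, use Lemmas~\ref{lem:shortcutlayout} and~\ref{lem:assemble}. If $A\cap W\subseteq N_{11D}(H)$, use Lemma~\ref{lem:shallow}. Otherwise some component $U\subseteq W$ of $G-N_r(H)$ contains a vertex of $A\setminus N_{11D}(H)$. By $(\dagger)$, the diameter of $N(U)$ exceeds $10r$. Use Lemmas~\ref{lem:ear}, \ref{lem:earlayout} and~\ref{lem:assemble}.

To start the recursion, repeat Lemmas~\ref{lem:earlayout} and~\ref{lem:assemble} on the sphere, with $W=V(G)$ and $H'=Z=C$. The nodes are the vertices of $C$, and the cells are its two sides. Tautness and Claim~\ref{cl:pair} follow directly from (E1). Only the anchors need a new definition.

If no archipelago has two nodes more than $\theta_3$ apart, there are no rivals. Otherwise fix such an archipelago $Y$ and such nodes $o,o'$. Call $Y$ anchored, and also every archipelago with nodes $\theta_2$-deep in both arcs of $C$ between $o$ and $o'$. Each of the latter forms a cross with $Y$, so it has a certificate with $Y$ as in (3). Assign it to a cell accordingly. An unanchored archipelago has its nodes within $\theta_2$ of one of the two arcs, and the nodes of an unanchored rival lie within $\theta_2$ of the same arc. So (3) applies, with this extended arc in place of $P$.

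We obtain strings satisfying (P1) and (P3), and keep those of $A$.
\end{proof}

It remains to cut $G$ into pieces satisfying $(\dagger)$. We use breadth-first layers, as in the construction of quasi-trees~\cite{Man,CDNRV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a root $o$, and let $f=\dist(o,\cdot)$. For $t\in\{0,D,2D,\dots\}$, call a component $Q$ of $G[\{f>t\}]$ a \emph{bulb} if $N(Q)$ has diameter at most $4D$. Its \emph{part} $T$ is $Q$ without all smaller bulbs. These parts and $\{o\}$ partition $V(G)$ and are arranged in a tree, in which $N(Q)$ lies in the parent part of $T$.

We claim that any two vertices of $T\setminus N_{2D}(z)$ are connected in $G-N_{D/4}(z)$. This is clear if the ball $N_{D/4}(z)$ misses $Q$. Otherwise, suppose it meets all paths from $o$ to some $w\in T\setminus N_{2D}(z)$. Let $t'$ be the least multiple of $D$ with $t'\ge f(z)+D/4$, so $t'>t$. A vertex with $f\le t'$ whose geodesic to $o$ meets the ball lies in $N_{2D}(z)$. Hence $f(w)>t'$, and the component of $G[\{f>t'\}]$ containing $w$ has its neighbours in $N_{2D}(z)$. This is a smaller bulb containing $w$, a contradiction. So both vertices are connected to $o$, which proves the claim.

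Let $A=N_{5D}(T)$. We show that the conclusion of Lemma~\ref{lem:block} holds for $A$. If $f\le t+10D$ on $T$, then $A$ has diameter at most $40D$, and the complete graph will do. The same holds for the part $\{o\}$.

Otherwise $T$ contains a geodesic $P_0$ of length $10D$, obtained by descending towards $o$. By the claim, its ends are joined by a path avoiding the ball of radius $D/4$ about its midpoint. This path passes from the $r$-neighbourhood of one half of $P_0$ to that of the other through a component of $G-N_r(P_0)$. Lemma~\ref{lem:ear} gives an ear with one end in each half, both at distance at least $D/5$ from the midpoint. Together with a subpath of $P_0$, it forms a base cycle $C$. For every $z$, some end of $P_0$ lies outside $N_{2D}(z)$ and is joined to $C$ along $P_0$ avoiding $N_{10r}(z)$. With the claim, this gives $(\dagger)$, and Lemma~\ref{lem:block} applies.

By Theorem~\ref{thm:string}, each part thus has a planar graph on its set $A$. Vertices adjacent in $G[A]$ are at distance $O(1)$ in it, and its edges join vertices at distance $O(D)$ in $G$. Take disjoint copies of these graphs. For each bulb $Q$, identify the copies of one vertex of $N(Q)$ in the graphs of its part and of the parent part. The resulting graph $\Pi$ is planar.

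Map each vertex of $G$ to its copy in the graph of its own part. As $N(Q)$ has diameter at most $4D$, adjacent vertices are mapped to distance $O(D)$. Every vertex of $\Pi$ is within distance $O(D)$ of the image. The natural projection $\Pi\to G$ is a left inverse that stretches edges by $O(D)$. So the map is an $(O(D),O(D))$-quasi-isometry, and the bounds on $D$ give (i) and (ii).
\end{proof}

\section{Doubling graphs}\label{sec:doubling}

In a doubling graph, one locally bounded family of geodesics captures the whole metric, so no recursion is needed.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $m_1$ be a large constant power of $m+1$, and put $h=c(m_1)K$. Let $I$ be a maximal set of vertices with pairwise distance more than $h/4$. Choose one geodesic between every two members of $I$ at distance at most $h$, including the trivial geodesics. By the doubling property, a ball of radius $2h$ contains $m^{O(1)}$ members of $I$. So each ball of radius $h$ meets at most $m_1$ of the geodesics. Let $J$ be given by Lemma~\ref{lem:model}.

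Map each vertex to the branch set containing a nearest member of $I$. Adjacent vertices are mapped into a common graph $J_\gamma$, so their images are within distance $c(m_1)$. As the graphs $J_\gamma$ cover $J$, every vertex of $J$ is within distance $c(m_1)$ of the image. Conversely, branch sets have diameter at most $2h$, and branch paths have length at most $h$. Hence vertices whose images are at distance $k$ in $J$ are at distance $O((k+1)h)$ in $G$. This is the required quasi-isometry. Every minor of $J$ is a $K$-fat minor of $G$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AD} S.~Albrechtsen and J.~Davies. Counterexample to the conjectured coarse grid theorem. arXiv:2508.15342.
\bibitem{ADG1} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos. Excluding $K_{2,t}$ as a fat minor. arXiv:2510.14644.
\bibitem{ADG2} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos. Small counterexamples to the fat minor conjecture. arXiv:2601.05761.
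\bibitem{AHJKW} S.~Albrechtsen, T.~Huynh, R.~W.~Jacobs, P.~Knappe and P.~Wollan. A Menger-type theorem for two induced paths. \emph{SIAM J. Discrete Math.} 38 (2024), 1438--1450.
\bibitem{AJKW} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and P.~Wollan. A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs. arXiv preprint, 2024.
\bibitem{AP} L.~Auslander and S.~V.~Parter. On imbedding graphs in the sphere. \emph{J. Math. Mech.} 10 (1961), 517--523.
\bibitem{BCG} E.~R.~Berlekamp, J.~H.~Conway and R.~K.~Guy. \emph{Winning Ways for Your Mathematical Plays}. Academic Press, 1982.
\bibitem{BLPP} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk and Mi.~Pilipczuk. Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318.
\bibitem{CCTZ} H.-C.~Chang, J.~Conroy, Z.~Tan and D.~W.~Zheng. $O(1)$-distortion planar emulators for string graphs. arXiv preprint, 2025.
\bibitem{CDNRV} V.~Chepoi, F.~F.~Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. \emph{Discrete Comput. Geom.} 47 (2012), 187--214.
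\bibitem{Dav} J.~Davies. String graphs are quasi-isometric to planar graphs. arXiv preprint, 2025.
\bibitem{DHIM} J.~Davies, R.~Hickingbotham, F.~Illingworth and R.~McCarty. Fat minors cannot be thinned (by quasi-isometries). \emph{Anal. Geom. Metr. Spaces} 14 (2026), 20250036.
\bibitem{DFPT} M.~Dumas, F.~Foucaud, A.~Perez and I.~Todinca. On graphs coverable by $k$ shortest paths. \emph{SIAM J. Discrete Math.} 38 (2024).
\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica} 45 (2025), article 33.
\bibitem{HP} M.~Hatzel and Mi.~Pilipczuk. On graphs coverable by chubby shortest paths. arXiv:2503.02160.
\bibitem{HIMW} R.~Hickingbotham, F.~Illingworth, P.~Micek and B.~Walczak. Asymptotic dimension of graphs excluding an induced or fat minor. arXiv:2610.22495.
\bibitem{Mac} J.~P.~MacManus. Fat minors in finitely presented groups. arXiv:2408.10748.
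\bibitem{Man} J.~F.~Manning. Geometry of pseudocharacters. \emph{Geom. Topol.} 9 (2005), 1147--1185.
\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour. Asymptotic structure. V. The coarse Menger conjecture in bounded path-width. arXiv preprint, 2025.
\bibitem{Tut} W.~T.~Tutte. Toward a theory of crossing numbers. \emph{J. Combin. Theory} 8 (1970), 45--53.
\end{thebibliography}

\end{document}
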